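\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title[Composition operators on the four-dimensional polydisc]{Composition operators on the Hardy space of the four-dimensional polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\wa}{w^{(6)}}
\newcommand{\wb}{w^{(7)}}
\newcommand{\wc}{w^{(8)}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We characterize the self-maps of $\DD^4$, holomorphic across the boundary, whose composition operator is bounded on the Hardy space. The criterion involves six derivatives of the symbol at its contact points, and five are not enough. In dimension five or more, no finite number of derivatives is enough, even for polynomial symbols. We also extend Bayart's characterization on the tridisc to $\mathcal C^2$ symbols.
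\end{abstract}

\maketitle

\section{Introduction}

A holomorphic self-map $\phi$ of a domain of $\CC^d$ acts on holomorphic functions by $C_\phi F=F\circ\phi$, and one would like to read on $\phi$ whether this operator is bounded on a given space. On the Hardy space of the disc it always is, by Littlewood's theorem. On the ball this is no longer true, but Wogen \cite{Wo88} showed that, for $\mathcal C^3$ maps and in every dimension, the answer is determined by two derivatives of $\phi$ at the points that it sends to the boundary.

On the polydisc the known criteria change with the dimension. A necessary condition was found by Koo, Stessin and Zhu \cite{KSZ08}, and affine maps were treated by Bayart \cite{Ba11}. Kosi\'nski \cite{Ko23} proved that one derivative decides continuity on $H^2(\DD^2)$. Bayart \cite{Ba23} then characterized continuity on $H^2(\DD^3)$, for $\mathcal C^3$ maps, by means of two derivatives, and he suggested that more would be needed for $d\geq4$. Later work has mostly concerned the weighted Bergman spaces $A^2_\beta$. Dorval \cite{Do26} gives a first order criterion when $\beta\geq d-3$. Bayart and Dorval \cite{BD26} show that for each $n$ there is a weight $\beta\in(-1,0)$, depending on $n$, for which $n$ derivatives do not decide continuity on $A^2_\beta(\DD^3)$. Apart from affine maps, we know of no characterization by derivatives on $H^2(\DD^d)$ for any $d\geq4$.

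Our main result, Theorem \ref{thm:main}, is such a characterization for $d=4$. We also show that this is the last dimension in which one exists. To make this precise, call \emph{symbol} a holomorphic map $\phi:\DD^d\to\DD^d$ which is $\mathcal C^2$ on $\overline\DD^d$, and call it \emph{analytic} if it is holomorphic in a neighbourhood of $\overline\DD^d$. Its \emph{contact sets} are the sets $\{\xi\in\TT^d:|\phi_j(\xi)|=1\}$. In the spirit of \cite[Remark 7.2]{Ba23} and \cite{BD26}, we say that two symbols \emph{agree to order $k$} if, for each $j$, their $j$-th components have the same contact set and the same derivatives of orders $0,\dots,k$ on that set.

\begin{theorem}\label{thm:order}
If two analytic symbols of $\DD^4$ agree to order $6$, then their composition operators are both bounded or both unbounded on $H^2(\DD^4)$. On the other hand, in each of the following classes there are two symbols of which exactly one induces a bounded operator on $H^2$:
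\begin{enumerate}[(a)]
\item polynomial symbols of $\DD^4$ with a single contact point, agreeing to order $5$;
\item for any given $d\geq5$ and $k\geq 1$, polynomial symbols of $\DD^d$ with a single contact point, agreeing to order $k$;
\item $\mathcal C^\infty$ symbols of $\DD^4$ agreeing to every order.
\end{enumerate}
\end{theorem}

Thus the number of derivatives needed is $1$, $2$ and $6$ in dimensions $2$, $3$ and $4$, and is infinite afterwards. Part (c) shows that analyticity cannot be replaced by smoothness in Theorem \ref{thm:main}. For $\mathcal C^2$ symbols of $\DD^4$ we still obtain a characterization, but it contains a volume condition (Remark \ref{rem:smooth}). On the tridisc we recover Bayart's theorem, with $\mathcal C^2$ in place of $\mathcal C^3$ (Theorem \ref{thm:tridisc}). All our criteria hold on every $H^p$, $0<p<\infty$.

The new difficulty in dimension four lies at the points where two components of $\phi$ touch the circle with proportional gradients. There the second order condition of \cite{Ba23} is no longer necessary. Continuity amounts to an estimate $\vol\{|G|\leq\delta\}\lesssim\delta$ for a map $G$ of three real variables, which must be uniform along a deformation of $G$. We determine the analytic germs satisfying this estimate, and we prove that it then survives every deformation.

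Uniform estimates of this kind go back to Duistermaat \cite{Du74}, for oscillatory integrals with simple singularities, and to Colin de Verdi\`ere \cite{CV77} and Karpushkin \cite{Ka86,Ka98}. The rescaling used for Theorem \ref{thm:critical} is an adaptation of their method. Phong, Stein and Sturm \cite{PSS99} proved stability of the integrals $\int|f|^{-s}$ in three variables for a restricted range of $s$. Varchenko \cite{Va76} showed that stability fails in general, and our proof of (b) is modelled on his example.

\medskip

{\sc Organization of the paper.} The criteria are stated in Section \ref{sec:statement}, and Section \ref{sec:prelim} collects the tools. Section \ref{sec:disc} finds the obstructions to continuity, and Section \ref{sec:volume} proves the uniform volume estimates. They are combined in Section \ref{sec:proof}. Section \ref{sec:examples} contains examples, including those of Theorem \ref{thm:order}.

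\medskip

{\sc Notations.} We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\simeq B$ if also $B\lesssim A$. Lebesgue measure, in any dimension, is denoted by $\vol$. We put $\xi e^{i\theta}=(\xi_ke^{i\theta_k})_k$, $\phi_I=(\phi_j)_{j\in I}$ and $|(g,\rho)|=|g|+|\rho|$. Smooth means $\mathcal C^\infty$. A \emph{critical zero} of a map is a point where the map and its differential vanish. A monomial \emph{occurs} in a function if it has a nonzero coefficient in the Taylor series at $0$. A function is \emph{flat} at $0$ if no monomial occurs in it.

\section{Terminology and statement of the results}\label{sec:statement}

Let $\phi$ be a symbol of $\DD^d$, let $\xi\in\TT^d$ and let $I(\xi)=\{j:|\phi_j(\xi)|=1\}$. For $j\in I(\xi)$ and small $\theta\in\RR^d$, write
$$\phi_j(\xi e^{i\theta})=\phi_j(\xi)\exp\big(if_j(\theta)-\rho_j(\theta)\big),$$
where $f_j$ and $\rho_j$ are real and vanish at $0$. Since $\rho_j\geq0$, we have $d\rho_j(0)=0$, so that $\partial_kf_j(0)=\xi_k\partial_k\phi_j(\xi)/\phi_j(\xi)$. The Julia--Carath\'eodory theorem, applied to $\zeta\mapsto\phi_j(\zeta\xi)$, gives $df_j(0)\neq0$. Let $K\subset\RR^d$ be the common kernel of the forms $df_j(0)$, $j\in I(\xi)$. We say that $\xi$ is
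\begin{itemize}
\item \emph{regular} if these forms, or equivalently the gradients $\nabla\phi_j(\xi)$, are linearly independent (this is so whenever $|I(\xi)|\leq1$);
\item \emph{definite} if they satisfy, up to a scalar, exactly one nontrivial relation $\sum c_j\,df_j(0)=0$ and if, for some $\lambda\in\RR$, the Hessian at $0$ of
$$\sum_jc_jf_j+\lambda\sum_{j:\,c_j\neq0}\rho_j$$
is positive or negative definite on some two-dimensional subspace of $K$;
\item \emph{degenerate} otherwise.
\end{itemize}
These notions involve only two derivatives of $\phi$ at $\xi$.

\begin{theorem}\label{thm:tridisc}
Let $d\leq3$, let $0<p<\infty$ and let $\phi$ be a symbol of $\DD^d$. Then $C_\phi$ is bounded on $H^p(\DD^d)$ if and only if $\phi$ has no degenerate point.
\end{theorem}

For $d=3$ this is the condition of \cite[Theorem 2.1]{Ba23}. Indeed, at a nonregular point with $I(\xi)=\{1,2\}$, the invariants $s$ and $r$ of that paper can be described as follows: $s-1$ is the rank of the Hessian of $\rho_1+\rho_2$ on the plane $K$, and $r$ is the signature of the Hessian of $c_1f_1+c_2f_2$ on the kernel of that form. By Lemma \ref{lem:binary}, the values allowed there are those for which $\xi$ is definite.

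Now let $d=4$, let $\phi$ be smooth on $\overline\DD^4$ and let $\xi$ be a degenerate point with $|I(\xi)|=2$, say $I(\xi)=\{1,2\}$. Near $0$, the set $\Sigma=\{f_1=0\}$ is a three-dimensional manifold. We put
$$G_\xi=(f_2,\rho_1+\rho_2)|_\Sigma .$$
More generally, a \emph{pair} is a smooth map $G=(g,\rho)$ from an open subset of $\RR^3$ to $\RR^2$ such that $\rho\geq0$. Note that $d\rho=0$ wherever $\rho=0$. In any coordinates on $\Sigma$, the map $G_\xi$ is a pair with a critical zero at $0$.

We shall use three weights, those of the simple elliptic singularities $\tilde E_6,\tilde E_7,\tilde E_8$ of Saito \cite{Sa74}:
$$\wa=\left(\tfrac13,\tfrac13,\tfrac13\right),\qquad\wb=\left(\tfrac12,\tfrac14,\tfrac14\right),\qquad\wc=\left(\tfrac12,\tfrac13,\tfrac16\right).$$
The $w$-degree of $x^ay^bz^c$ is $aw_1+bw_2+cw_3$. A function has \emph{$w$-order $\geq m$} if no monomial of $w$-degree less than $m$ occurs in it. Suppose that $g$ and $\rho$ have $w$-order $\geq1$, for one of the three weights and in some smooth coordinates centred at $0$. Their terms of $w$-degree $1$ then form a pair $P=(g_w,\rho_w)$ of polynomials of degree at most $6$, which we call a \emph{principal part} of $G$. We say that $P$ is \emph{admissible} if it has no critical zero in $\RR^3\setminus\{0\}$ and if its zero set in $\RR^3$ contains no piece of smooth surface.

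A principal part of weight $\wa$ is never admissible. Indeed, the nonnegative cubic form $\rho_w$ is zero, and the odd function $g_w$ has a zero $a\neq0$, which is either critical or lies on a surface of zeros.

\begin{theorem}\label{thm:main}
Let $0<p<\infty$ and let $\phi$ be an analytic symbol of $\DD^4$. Then $C_\phi$ is bounded on $H^p(\DD^4)$ if and only if every degenerate point $\xi$ has the following properties, where $I=I(\xi)$:
\begin{enumerate}[(1)]
\item $|I|=2$;
\item $\xi$ is isolated among the degenerate points $\zeta$ such that $\phi_I(\zeta)=\phi_I(\xi)$;
\item every principal part of $G_\xi=(g,\rho)$ is admissible.
\end{enumerate}
Moreover, when (1) holds, both (2) and (3) hold as soon as one principal part of $G_\xi$ is admissible, or one of the functions $g+\lambda\rho$ has a simple singularity ($A_k$, $D_k$, $E_6$, $E_7$ or $E_8$) at $0$.
\end{theorem}

Condition (3) is empty unless the quadratic parts of $g$ and $\rho$ are multiples of the square of one linear form. By the last assertion it has to be tested in one coordinate system only, and the proof of Lemma \ref{lem:classification} shows how to find one.

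\section{Preliminaries}\label{sec:prelim}

\subsection{Local tests for continuity}

Fix $p\in(0,\infty)$ and a symbol $\phi$ of $\DD^d$. We say that $C_\phi$ is \emph{bounded at} $\xi\in\TT^d$ if there is a neighbourhood $U$ of $0$ in $\RR^d$ such that
$$\int_U|F\circ\phi(\xi e^{i\theta})|^p\,d\theta\lesssim\|F\|_{H^p}^p$$
for all polynomials $F$. Polynomials are dense in $H^p$ and $\TT^d$ is compact, so $C_\phi$ is bounded on $H^p(\DD^d)$ if and only if it is bounded at every point. Our first lemma is the usual necessary condition on Carleson boxes.

\begin{lemma}\label{lem:box}
If $C_\phi$ is bounded at $\xi$, there is a neighbourhood $U$ of $0$ such that, for all $b_j\in\RR$ and $\delta_j>0$,
$$\vol\{\theta\in U:\ |f_j-b_j|+\rho_j\leq\delta_j\text{ for }j\in I(\xi)\}\lesssim\prod_{j\in I(\xi)}\delta_j .$$
\end{lemma}

\begin{proof}
Let $\eta_j=\phi_j(\xi)e^{ib_j}$ and $F(z)=\prod_{j\in I(\xi)}(1+\delta_j-\bar\eta_jz_j)^{-2/p}$, a uniform limit of polynomials. Then $\|F\|_{H^p}^p\leq\prod\delta_j^{-1}$, while $|F\circ\phi|^p\geq\prod(2\delta_j)^{-2}$ on the set considered.
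\end{proof}

For sufficient conditions we use maximal functions. Given a large $\alpha$, let $\Gamma(\zeta)=\{z\in\overline\DD:|z-\zeta|\leq\alpha(1-|z|)\}$ for $\zeta\in\TT$. For $\zeta\in\TT^d$, let $F^*(\zeta)$ be the supremum of $|F|$ on $\Gamma(\zeta_1)\times\dots\times\Gamma(\zeta_d)$. It is classical \cite[Ch.~XVII]{Zy59} that
\begin{equation}\label{eq:maximal}
\|F^*\|_{L^p(\TT^d)}\lesssim\|F\|_{H^p}.
\end{equation}
We also need Carleson's lemma \cite[Ch.~II, \S2]{St93}. If a positive measure $\mu$ on $\overline\DD$ satisfies $\mu\{|z-\eta|\leq\delta\}\leq A\delta$ for all $\eta\in\TT$ and $\delta>0$, then
\begin{equation}\label{eq:carleson}
\int\Psi\,d\mu\lesssim A\int_\TT\sup_{\Gamma(\zeta)}\Psi\ |d\zeta|
\end{equation}
for every continuous $\Psi\geq0$ on $\overline\DD$. (The part of $\mu$ carried by $\TT$ has a density $\lesssim A$, so it causes no difficulty.) We always take $\alpha$ so large that, near $\xi$, the components $\phi_j$ with $j\notin I(\xi)$ have their values in every $\Gamma(\zeta)$.

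\begin{lemma}\label{lem:tilt}
Suppose that, for some real numbers $\lambda_j$, the map $(f_j+\lambda_j\rho_j)_{j\in I(\xi)}$ sends the Lebesgue measure of a neighbourhood of $0$ to a measure with bounded density. Then $C_\phi$ is bounded at $\xi$.
\end{lemma}

\begin{proof}
For $j\in I(\xi)$, put $\zeta_j=\phi_j(\xi)e^{i(f_j+\lambda_j\rho_j)}$. Then $|\phi_j-\zeta_j|\leq(1+|\lambda_j|)\rho_j\lesssim1-|\phi_j|$. So, if $\alpha$ is large, $|F\circ\phi|\leq F^*(\zeta)$ for any choice of the remaining coordinates of $\zeta$. We integrate the $p$-th power of this inequality in these coordinates and in $\theta$, and we apply \eqref{eq:maximal}.
\end{proof}

For a map $G$ with values in $\RR^2$, we set
$$M(G,U)=\sup_{\delta>0}\ \delta^{-1}\vol\{u\in U:|G(u)|\leq\delta\}.$$

\begin{lemma}\label{lem:slices}
Let $I(\xi)=\{1,2\}$. Choose coordinates $(t,y)\in\RR\times\RR^{d-1}$ centred at $0$ with $t=f_1$, and put $G_{t,b}(y)=\big(f_2(t,y)-b,\ (\rho_1+\rho_2)(t,y)\big)$. Then $C_\phi$ is bounded at $\xi$ if and only if, for some $\veps>0$ and some neighbourhood $U$ of $0$ in $\RR^{d-1}$,
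\begin{equation}\label{eq:V}
\sup_{|t|<\veps,\ b\in\RR}M(G_{t,b},U)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:V} is equivalent to the existence of a neighbourhood of $0$ in $\RR^d$ on which, for all $a,b,\delta$,
\begin{equation}\label{eq:square}
\vol\{|f_1-a|+|f_2-b|+\rho_1+\rho_2\leq\delta\}\lesssim\delta^2 .
\end{equation}
One implication is Fubini's theorem. The other holds because $|G_{t,b}(y)|\leq\delta$ implies $|G_{t',b}(y)|\lesssim\delta$ for $|t'-t|\leq\delta$. Thus \eqref{eq:V} is necessary, by Lemma \ref{lem:box}.

Conversely, assume \eqref{eq:V}. Since \eqref{eq:square} is symmetric in the two indices, it suffices to estimate the integral of $|F\circ\phi|^p$ over the region $\rho_1\leq\rho_2$. For fixed $t$, let $E_t=\{y\in U:\rho_1\leq\rho_2\}$, and let $\mu_t$ be the image under $\phi_2$ of the Lebesgue measure of $E_t$. On $E_t$, the inequality $|\phi_2-\eta|\leq\delta$ implies $\rho_1+\rho_2\lesssim\delta$ and confines $f_2$ to an interval of length $\lesssim\delta$. Hence \eqref{eq:carleson} applies to $\mu_t$, uniformly in $t$. Put $\zeta_1=\phi_1(\xi)e^{it}$, take any $\zeta_3,\dots,\zeta_d\in\TT$, and let
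$$\Psi(z_2)=\sup\{|F(z)|^p:z_j\in\Gamma(\zeta_j)\text{ for }j\neq2\}.$$
Then
$$\int_{E_t}|F\circ\phi|^p\,dy\leq\int\Psi\,d\mu_t\lesssim\int_\TT F^*(\zeta)^p\,|d\zeta_2| .$$
We integrate in $t,\zeta_3,\dots,\zeta_d$ and use \eqref{eq:maximal}.
\end{proof}

\subsection{Elementary volume estimates}

\begin{lemma}\label{lem:vdc}
\begin{enumerate}[(a)]
\item If $k$ is real and $|k^{(m)}|\geq c>0$ on an interval $J$, with $m\geq1$, then $\vol\{y\in J:|k(y)|\leq\delta\}\leq C_m(\delta/c)^{1/m}$.
\item Let $k(z,t)$ be real and smooth near $0\in\RR^2$, with $\partial_z^mk(0)\neq0$, and let $\kappa>0$ satisfy $\kappa m<1$. If $\veps$ is small, then $\int_{-\veps}^\veps|k(z,t)|^{-\kappa}dz$ is bounded for $|t|\leq\veps$.
\item For real $c_0,c_1$ and $s>0$, $\ \vol\{y\in\RR:|y^3+c_1y+c_0|\leq s\}\lesssim(|c_1|^3+c_0^2)^{-1/12}\sqrt s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the standard sublevel set estimate (see \cite[\S2]{CCW99}), and it implies (b). In (c), rescaling $y$ reduces us to $|c_1|^3+c_0^2=1$. For $|y|\geq1/4$ we apply (a) with $m=2$. For $|y|\leq1/4$, the derivative is bounded below if $|c_1|\geq1/2$, and the polynomial itself is bounded below otherwise. So this interval contributes $\lesssim\min(1,s)\leq\sqrt s$.
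\end{proof}

The next lemma replaces the Morse lemma used in \cite{Ba23}, and accounts for the gain of one derivative.

\begin{lemma}\label{lem:convex}
Let $k$ be $\mathcal C^2$ on a closed disc of $\RR^2$, with Hessian at least $c\,\mathrm{Id}$, $c>0$. Then $\vol(k^{-1}(E))\leq(2\pi/c)\vol(E)$ for every Borel set $E\subset\RR$.
\end{lemma}

\begin{proof}
Take polar coordinates centred at a point where $k$ is minimal. On each ray, inside the disc, $\partial_rk\geq cr$. Hence $k$ is increasing and $r\,dr\leq c^{-1}dk$.
\end{proof}

\subsection{Binary quadratic forms}

\begin{lemma}\label{lem:binary}
Let $R,Q$ be quadratic forms on $\RR^2$, with $Q\geq0$. Some form $R+\lambda Q$ is definite if and only if $R$ and $Q$ have no common zero in $\RR^2\setminus\{0\}$. If they have one, then $\vol\{|R|+Q<1\}=\infty$.
\end{lemma}

\begin{proof}
If there is no common zero, $R$ has a constant sign on $\ker Q\setminus\{0\}$. By compactness of the unit circle, $R+\lambda Q$ is definite for large $\lambda$ of that sign. If there is a common zero, say $(0,1)$, then no combination is definite, and $|R|+Q\lesssim|x|(|x|+|y|)$. The set considered thus contains $\{|y|\geq1,\ |xy|<c\}$ for some $c>0$.
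\end{proof}

\subsection{Geometric lemmas}

We use the Morse lemma with parameters in the following explicit form, which we call \emph{splitting}. If $g(x,u)$ is smooth, $\partial_xg(0)=0$ and $\partial_x^2g(0)>0$, define $\psi$ by $\partial_xg(\psi(u),u)=0$. Taylor's formula gives $g=g(\psi(u),u)+(x-\psi(u))^2E(x,u)$ with $E>0$, that is,
\begin{equation}\label{eq:split}
g=x'^2+h(u),\qquad x'=(x-\psi(u))\sqrt E .
\end{equation}
This construction preserves analyticity. It applies to all functions close to $g$, and it is continuous for the $\mathcal C^\infty$ topology.

A germ $h(y,z)$ is \emph{simple} if, in suitable coordinates, it is one of
$$\pm y^2\pm z^{k+1}\ (k\geq1),\quad y^2z\pm z^{k-1}\ (k\geq4),\quad y^3\pm z^4,\quad y^3+yz^3,\quad y^3+z^5 .$$
These are the types $A_k,D_k,E_6,E_7,E_8$. A germ of three variables is simple if it can be written $\pm(x^2+h(y,z))$ with $h$ simple. The following facts belong to Arnold's classification \cite{Ar72}, \cite[Part II]{AGV85}.

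\begin{lemma}\label{lem:arnold}
Let $h(y,z)$ be a smooth germ with a critical zero at $0$, with quadratic part $h_2$ and cubic part $h_3$. In (a) and (b), assume that $h$ is analytic or has finite Milnor number.
\begin{enumerate}[(a)]
\item If $h_2\neq0$, then $h$ is simple, or $h=\pm y^2$ in analytic coordinates.
\item If $h_2=0$ and $h_3$ is neither zero nor the cube of a linear form, then $h$ is simple, or $h=y^2z$ in analytic coordinates.
\item If $h_2=0$, $h_3=cy^3$ with $c\neq0$, and one of $z^4,yz^3,z^5$ occurs in $h$, then $h$ is simple.
\end{enumerate}
\end{lemma}

The second alternatives in (a) and (b) correspond to an infinite Milnor number. In that case the analytic germ $h$ has a repeated factor, which is taken as the coordinate $y$.

We now turn to pairs. Sard's theorem, applied to $-g/\rho$ on $\{\rho>0\}$, shows that any pair $G=(g,\rho)$ has the following property for almost every $\lambda$:
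\begin{equation}\label{eq:sard}
\text{$\rho$ vanishes at every critical zero of $g+\lambda\rho$.}
\end{equation}
These points are then critical zeros of $G$. We say that a critical zero $a$ of $G$ is a \emph{degenerate zero} if there is no $\lambda$ for which the Hessian of $g+\lambda\rho$ at $a$ is definite on a plane. Replacing $g$ by $\pm(g+\lambda\rho)$ does not affect critical or degenerate zeros, nor the existence and admissibility of principal parts, and it changes $M(G,U)$ by at most a constant factor.

\begin{lemma}\label{lem:positive}
Let $w=\wb$ or $\wc$, and let $(g,\rho)$ be a pair vanishing at $0$, with $g=x^2+h(y,z)$ of $w$-order $\geq1$. If $w=\wc$, assume that $y^3$ occurs in $h$. Let $g+\lambda\rho=x'^2+h^\lambda(y,z)$ be the splitting. If $\rho$ does not have $w$-order $\geq1$, then for every small $\lambda>0$ the germ $h^\lambda$ is simple or has a nonzero quadratic part.
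\end{lemma}

\begin{proof}
We first claim that, for any positive weight $w$, if a monomial of $w$-degree $<1$ occurs in $\rho$, then one of $w$-degree $<1$ with even exponents occurs. Increase the entries of $w$ slightly, so as to get a weight $w'$ with rationally independent entries. Among the monomials occurring in $\rho$, exactly one has least $w'$-degree $m$, and $m<1$. The corresponding term is the limit of $s^{-m}\rho(s^{w_1'}x,s^{w_2'}y,s^{w_3'}z)$ as $s\to0$. It is therefore nonnegative, which proves the claim.

So one of $y^2,z^2$ occurs in $\rho$, or else $w=\wc$ and $z^4$ occurs. In the first case the quadratic part of $g+\lambda\rho$ has rank at least $2$, and that of $h^\lambda$ is nonzero. If neither $y^2$ nor $z^2$ occurs, the claim shows that $\rho$ has $\wb$-order $\geq1$. With $u=(y,z)$, we then have $\rho(0,u)=O(|u|^4)$ and $\partial_x\rho(0,u)=O(|u|^2)$. Hence $\psi=O(\lambda|u|^2)$ in \eqref{eq:split}, and
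$$h^\lambda=h+\lambda\rho(0,u)+O(\lambda^2|u|^4).$$
Since $z^4$ occurs in $\rho$ and not in $h$, Lemma \ref{lem:arnold}(c) applies to $h^\lambda$.
\end{proof}

\begin{lemma}\label{lem:classification}
Let $G=(g,\rho)$ be an analytic pair with a degenerate zero at $0$. After $g$ is replaced by a suitable $\pm(g+\lambda\rho)$, one of the following holds:
\begin{itemize}
\item[(S)] $g$ is simple;
\item[(P)] $G$ has a principal part;
\item[(N)] in analytic coordinates, $g=x^2-y^2$ or $g=x^2+y^2(y+z)$, and $\rho(0,0,z)\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
If the Hessians of $g$ and $\rho$ vanish at $0$, then (P) holds with $\wa$. Otherwise, choose $\lambda$ such that \eqref{eq:sard} holds and the Hessian of $g+\lambda\rho$ at $0$ has the largest possible rank; almost every $\lambda$ will do. After replacing $g$ and splitting, $g=x^2+h(y,z)$. Assume that $h$ is not simple.

If part (a) or (b) of Lemma \ref{lem:arnold} applies, we may take $h=\pm y^2$ or $h=y^2(y+z)$. The case $h=y^2$ is excluded because $0$ is degenerate. The $z$-axis consists of critical zeros of $g$, so \eqref{eq:sard} gives (N).

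Otherwise $h_2=0$ and, after a linear change, $h_3=0$ or $h_3=y^3$. In the first case $h$ has $\wb$-order $\geq1$. In the second it has $\wc$-order $\geq1$, by Lemma \ref{lem:arnold}(c). If $\rho$ has order $\geq1$ for the same weight, we get (P). If not, Lemma \ref{lem:positive} and the maximality of the rank give (S).
\end{proof}

In case (N), put $\ell(z)=-1$ or $\ell(z)=z$, according to the form of $g$. Then
$$g=R_z(x,y)+O(|x|^3+|y|^3),\qquad\rho=Q_z(x,y)+O(|x|^3+|y|^3),$$
where $R_z=x^2+\ell(z)y^2$ and $Q_z$ is a nonnegative quadratic form. The resultant
$$\Res(z)=Q_z\big(\sqrt{-\ell(z)},1\big)\,Q_z\big(-\sqrt{-\ell(z)},1\big)$$
is analytic near $0$, being even in the square root. The critical zeros of $G$ are the points $(0,0,z)$. By Lemma \ref{lem:binary}, such a point with $z\neq0$ is degenerate exactly when $\ell(z)<0$ and $\Res(z)=0$. Therefore
\begin{equation}\label{eq:isolated}
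\text{in case (N), $0$ is an isolated degenerate zero}\iff\Res\not\equiv0 .
\end{equation}

Finally, for one of our three weights and $s>0$, we set
$$D_s(x,y,z)=(s^{w_1}x,s^{w_2}y,s^{w_3}z),\qquad G^s=s^{-1}G\circ D_s,\qquad B_s=D_s([-1,1]^3),$$
and we let $S$ be the closure of $B_1\setminus B_{1/2}$. Since $\det D_s=s$,
\begin{equation}\label{eq:scaling}
M(G,D_sU)=M(G^s,U).
\end{equation}
The pair $G$ has $w$-order $\geq1$ if and only if $G^s$ converges as $s\to0$. The limit is then the principal part, and the convergence is $\mathcal C^\infty$ on compact sets.

\section{Discontinuity at degenerate points}\label{sec:disc}

The first obstruction is valid in every dimension. For $d=3$ and $\mathcal C^3$ symbols it is due to \cite{KSZ08} and \cite{Ba23}.

\begin{theorem}\label{thm:highcontact}
Let $\phi$ be a symbol of $\DD^d$ and let $\xi$ be a degenerate point with $|I(\xi)|\geq d-1$. Then $C_\phi$ is not bounded at $\xi$.
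\end{theorem}

\begin{proof}
Assume that it is. Let $I=I(\xi)$ and $n=|I|$, and let $r\leq n-1$ be the rank of the forms $df_j(0)$. Consider the points $\theta=u+v$ with $u\in K^\perp$, $v\in K$, $|u|\leq\delta$ and $|v|\leq\sqrt\delta$. They fill a volume $\simeq\delta^{(d+r)/2}$, and they satisfy $|f_j|+\rho_j\lesssim\delta$ for $j\in I$. Lemma \ref{lem:box} gives $d+r\geq2n$. This forces $n=d-1$ and $r=n-1$. So there is exactly one relation $\sum c_j\,df_j(0)=0$, and $\dim K=2$.

Let $J=\{j:c_j\neq0\}$, $g=\sum_Jc_jf_j$ and $\rho=\sum_J\rho_j$. Let $R$ and $Q$ be the restrictions to $K$ of the quadratic parts of $g$ and $\rho$. As $\xi$ is not definite, the set $E=\{|R|+Q<1\}$ has infinite area by Lemma \ref{lem:binary}. Fix $j_0\in J$. We use as coordinates the functions $t_j=f_j$, $j\in I\setminus\{j_0\}$, and the orthogonal projection $y$ of $\theta$ on $K$. For $A\geq1$, let $E_A=\{y\in E:|y|\leq A\}$, and consider the set defined by
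$$|t_j|\leq\delta\quad(j\in J\setminus\{j_0\}),\qquad|t_j|\leq A^2\delta\quad(j\in I\setminus J),\qquad y\in\sqrt\delta\,E_A .$$
On this set, for fixed $A$ and $\delta\to0$, Taylor's formula gives $g=R(y)+o(\delta)$ and $\rho=Q(y)+o(\delta)$. So, for $\delta$ small enough in terms of $A$, we have $|f_j|+\rho_j\lesssim\delta$ for all $j\in J$, and $|f_j|+\rho_j\lesssim A^2\delta$ for $j\in I\setminus J$, with constants independent of $A$. Lemma \ref{lem:box} now gives $\vol(E_A)\lesssim1$, which is false for large $A$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $G$ be a pair. Assume that $G$ has a principal part which is not admissible, or that $G$ is in case (N) with $\Res\equiv0$. Then $M(G,U)=\infty$ for every neighbourhood $U$ of $0$.
\end{theorem}

\begin{proof}
{\bf Case 1.} The principal part $P$ is not admissible. By \eqref{eq:scaling} and Fatou's lemma,
$$M(G,U)\geq\vol\{|P|<1\}\geq\sum_{j\geq0}2^j\vol\{u\in S:|P(u)|<2^{-j}\}.$$
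If $P$ has a critical zero $a\neq0$, then $s\mapsto D_sa$ is a curve of critical zeros which meets the interior of $S$, and $|P|$ is dominated there by the square of the distance to this curve. If $P$ vanishes on a piece of surface, we may assume by homogeneity that this piece lies in the interior of $S$, and $|P|$ is dominated by the distance to it. In both cases $\vol\{u\in S:|P(u)|<\delta\}\gtrsim\delta$ for small $\delta$, and the series diverges.

{\bf Case 2.} We are in case (N) and $\Res\equiv0$. For each small $z<0$ the forms $R_z$ and $Q_z$ have a common nontrivial zero. Moreover $\delta^{-1}G(\sqrt\delta x,\sqrt\delta y,z)\to(R_z,Q_z)(x,y)$ as $\delta\to0$. By Fatou's lemma and Lemma \ref{lem:binary},
$$M(G,U)\geq\int_{-\veps}^0\vol\{|R_z|+Q_z<1\}\,dz=\infty$$
for small $\veps>0$.
\end{proof}

\section{Uniform volume estimates at degenerate points}\label{sec:volume}

We say that a pair $G$ is \emph{stable} at a point $a$ if, whenever pairs $G_n$ converge to $G$ in $\mathcal C^\infty$ on a neighbourhood of $a$, there is a neighbourhood $U$ of $a$ such that $\limsup_nM(G_n,U)<\infty$.

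When proving stability, we may pass to subsequences. Indeed, if $G$ is not stable at $a$, there is a sequence $G_n\to G$ with $M(G_n,\{|u-a|<1/n\})\geq n$ for large $n$, and no $U$ works for any of its subsequences. We may also change coordinates, replace $g$ by $\pm(g+\lambda\rho)$, and compose $G_n$ with diffeomorphisms tending to the identity.

\begin{lemma}\label{lem:easy}
A pair is stable at every point $a$ which is not a degenerate zero.
\end{lemma}

\begin{proof}
This is clear if $G(a)\neq0$. If $dg(a)\neq0$, apply Lemma \ref{lem:vdc}(a), with $m=1$, to $g_n$ on parallel lines. If the Hessian of $g+\lambda\rho$ is definite on a plane, apply Lemma \ref{lem:convex} to $\pm(g_n+\lambda\rho_n)$ on parallel planes.
\end{proof}

We first treat cases (S) and (N). In case (S) one could also start from the estimates of \cite{Du74}, but the following argument covers both.

\begin{theorem}\label{thm:subcritical}
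Let $G=(g,\rho)$ be a pair. If $g$ is simple at $0$, or if $G$ is in case (N) with $\Res\not\equiv0$, then $G$ is stable at $0$.
\end{theorem}

\begin{proof}
We take $g=x^2+h(y,z)$ in normal form. For the types $D_k$ we then replace $z$ by $z+y/2$. In all cases $h(y,0)$ now vanishes at $0$ to an order $\nu\in\{2,3\}$.

Let $G_n\to G$. We put a subsequence on a smooth curve, as in \cite[2.8]{KM97}. We may assume that $\|G_n-G\|_{\mathcal C^n}\leq2^{-n^2}$ on a fixed ball. Let $\chi$ be smooth and supported in $(3/4,3/2)$, with $0\leq\chi\leq1=\chi(1)$. Then
$$G(\cdot,t)=G+\sum_n\chi(2^nt)(G_n-G)$$
is a family of pairs, smooth in all variables, with $G(\cdot,0)=G$ and $G(\cdot,2^{-n})=G_n$. It suffices to bound $M(G(\cdot,t),[-\veps,\veps]^3)$ for $|t|\leq\veps$, where $\veps$ is small. By splitting with the parameters $(y,z,t)$, which changes nothing at $t=0$, we may assume that $g=x^2+h(y,z,t)$.

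We apply Malgrange's preparation and division theorems \cite[Theorems 7.5.5 and 7.5.6]{Ho90}. They say that a smooth germ which vanishes to order exactly $m$ along a coordinate axis is a nonvanishing multiple of a monic polynomial of degree $m$ in that coordinate, and that any smooth germ can be divided by it with a polynomial remainder of degree $<m$. Thus $h$ is a nonvanishing multiple of a monic polynomial $H$ of degree $\nu$ in $y$, whose coefficients are smooth in $(z,t)$. Also $\rho\equiv\alpha+x\beta$ modulo $g$, where $\alpha$ and $\beta$ are smooth functions of $(y,z,t)$. The smooth function $N=\alpha^2+h\beta^2$ satisfies
\begin{equation}\label{eq:norm}
N=\rho(\sqrt{-h},y,z,t)\,\rho(-\sqrt{-h},y,z,t)\qquad\text{wherever }h\leq0 .
\end{equation}

\medskip

{\bf Fact 1.} There is a function $W(z,t)\geq1$ such that $\int_{-\veps}^\veps W^{7/6}dz$ is bounded in $t$ and $\vol\{y\in[-\veps,\veps]:|h|\leq s\}\lesssim W\sqrt s$ for all $s>0$.

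\medskip

If $\nu=2$, take $W=1$. If $\nu=3$, a translation in $y$ turns $H$ into $y^3+c_1(z,t)y+c_0(z,t)$. At $t=0$, either $c_1$ vanishes to order at most $3$ at $z=0$, or $c_0$ vanishes to order at most $5$. For $E_6,E_7,E_8$ this is read on the normal form, because the Taylor series of $H$ is determined by that of $h$. In the other cases it holds because the cubic part of $h$ is not a cube. We take $W=1+(|c_1|^3+c_0^2)^{-1/12}$, so that $W\leq1+\min(|c_1|^{-1/4},|c_0|^{-1/6})$. Since $7/24<1/3$ and $7/36<1/5$, the fact follows from parts (b) and (c) of Lemma \ref{lem:vdc}.

\medskip

{\bf Fact 2.} There is a smooth function $\Delta(z,t)$ such that $\Delta(\cdot,0)$ is not flat at $0$ and $|\Delta|\lesssim|h|+|\partial_yh|+|\partial_y^4N|$.

\medskip

Let $T$ be the remainder of $\partial_y^4N$ modulo $H$. For $\mu\in\RR$, let $\Delta$ be the resultant in $y$ of $H$ and $\partial_yH+\mu T$, that is, the product of the values of the second polynomial at the roots of the first. It belongs to the ideal that they generate, which gives the inequality. If $g$ is simple, the Taylor series of $H(\cdot,\cdot,0)$ has no repeated factor, and we take $\mu=0$.

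In case (N), set $t=0$. For fixed small $z<0$, formula \eqref{eq:norm} gives $N=\Res(z)y^4+O(|y|^5)$. Since $H=y^2$ or $H=y^2(y+z)$, we get $T(0,z)=24\Res(z)$ for these $z$, so $T(0,\cdot)$ is not flat. According to the form of $H$,
$$\Delta=\mu^2T(0,z)^2\qquad\text{or}\qquad\Delta=\mu^2T(0,z)^2\big(z^2+\mu T(-z,z)\big).$$
For small $\mu\neq0$, this is not flat.

\medskip

Now fix $t$, $z$ and $\delta\in(0,1)$. We estimate the area $\mathcal A(z)$ of the set $\{(x,y)\in[-\veps,\veps]^2:|G|\leq\delta\}$. For given $y$, the points $x$ with $|x^2+h|\leq\delta$ fill a length $\lesssim\delta/\sqrt{\max(|h|,\delta)}$. Suppose that $|G|\leq\delta$ at $(x,y)$ and that $|h|>2\delta$. Then $h<0$, and $x$ lies within $\sqrt\delta$ of one of $\pm\sqrt{-h}$. The function $\sqrt\rho$ is Lipschitz, because a nonnegative $\mathcal C^2$ function locally satisfies Glaeser's inequality $|\nabla\rho|^2\lesssim\rho$ (see \cite[Lemma 7.7.2]{Ho90}). So one factor in \eqref{eq:norm} is $\lesssim\delta$ and the other is $\lesssim|h|$. Decomposing dyadically in $|h|$, and using Fact 1 where $|h|\leq2\delta$, we obtain
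$$\mathcal A(z)\lesssim\delta W+\delta\sum_s\frac{\vol(Y_s)}{\sqrt s},\qquad Y_s=\{y\in[-\veps,\veps]:|h|\leq s,\ |N|\leq C\delta s\},$$
where $s$ runs over the numbers $2^j\delta$, $j\geq2$, not exceeding a fixed constant.

Let $m=|\Delta(z,t)|$, which is bounded, and positive for almost every $z$. By Fact 2, we can cut $[-\veps,\veps]$ into $O(1/m)$ intervals, on each of which one of the Lipschitz functions $|h|$, $|\partial_yh|$, $|\partial_y^4N|$ is $\gtrsim m$. An interval of the first kind meets $Y_s$ only if $s/m\gtrsim1$. To the others we apply Lemma \ref{lem:vdc}(a). This gives
$$\vol(Y_s)\lesssim\frac1m\left(\frac sm+\Big(\frac{\delta s}m\Big)^{1/4}\right)\lesssim\frac{\sqrt s}{m^2}\left(s^{1/2}+(\delta/s)^{1/4}\right).$$
We also have $\vol(Y_s)\lesssim W\sqrt s$ by Fact 1. The geometric mean of these two bounds, with exponents $\kappa$ and $1-\kappa$, yields
$$\frac{\vol(Y_s)}{\sqrt s}\lesssim Wm^{-2\kappa}\left(s^{\kappa/2}+(\delta/s)^{\kappa/4}\right).$$
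The sum over $s$ of the last factor is bounded independently of $\delta$. Hence $\mathcal A(z)\lesssim\delta\,W|\Delta|^{-2\kappa}$. For small $\kappa>0$, the integral $\int|\Delta|^{-14\kappa}dz$ is bounded in $t$ by Lemma \ref{lem:vdc}(b). H\"older's inequality with exponents $7/6$ and $7$ now gives $\int\mathcal A(z)\,dz\lesssim\delta$, uniformly in $t$.
\end{proof}

\begin{theorem}\label{thm:critical}
A pair which has an admissible principal part is stable at $0$.
\end{theorem}

\begin{proof}
Let $G$ be the pair and let $P$ be the principal part. Its weight $w$ is $\wb$ or $\wc$. Let $G_n\to G$.

\medskip

{\bf Step 1: normalization.} By \eqref{eq:sard}, applied to $P$, we may replace $g$ by some $g+\lambda\rho$ so that $g_w$ has no critical zero outside the origin. Looking at the point $(1,0,0)$, we see that $x^2$ occurs in $g_w$, and we may assume that its coefficient is positive. In the splitting of $g$, the function $\psi$ is a nonvanishing multiple of $\partial_xg(0,y,z)$, so it has $w$-order $\geq1/2$. Consequently, if $\Phi$ denotes the change of coordinates \eqref{eq:split}, then $D_s^{-1}\Phi D_s$ tends, as $s\to0$, to a polynomial automorphism commuting with all the $D_s$. So $G$ still has an admissible principal part in the new coordinates. Splitting each $g_n$ as well, we may assume that
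$$g=x^2+h(y,z),\qquad g_n=x^2+h_n(y,z),$$
and that $h_w$ has no critical zero in $\RR^2\setminus\{0\}$. By rescaling, $h$ has none in a punctured neighbourhood of $0$. If $w=\wc$, then $y^3$ occurs in $h$, since otherwise $(1,0)$ would be a critical zero of $h_w$.

\medskip

{\bf Step 2: choice of a centre and of a scale.} For a pair $F$, put
$$r(F)=\max_{w\cdot\alpha<1}|\partial^\alpha F(0)|^{1/(1-w\cdot\alpha)} .$$
Then $r(F^s)=r(F)/s$, and $r(F)=0$ means that $F$ has $w$-order $\geq1$. Let $\mathcal G$ be the group of the maps
$$(x,y,z)\mapsto(x,\ y+a+cz,\ z+b),$$
where we require $c=0$ if $w=\wb$. In a small compact neighbourhood of the identity of $\mathcal G$, only the identity satisfies $r(G\circ A)=0$. Indeed, $(a,b)$ must be a critical zero of $h$, so $a=b=0$; and if $c\neq0$, then $y^2z$ occurs in $g\circ A$.

Let $A_n$ minimize $r(G_n\circ A)$ on this neighbourhood. The minimum is at most $r(G_n)$, which tends to $0$, so $A_n$ tends to the identity. Replacing $G_n$ by $G_n\circ A_n$, we get $r_n:=r(G_n)\to0$ and, for large $n$,
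\begin{equation}\label{eq:minimal}
r(G_n\circ A)\geq r_n\quad\text{for all $A$ in a fixed neighbourhood of the identity.}
\end{equation}

\medskip

{\bf Step 3: the scales larger than $r_n$.} We claim that there are $\kappa>0$ and an integer $L$ such that every pair $F$ which is $\mathcal C^L$-close to $P$ on $B_2$ satisfies
\begin{equation}\label{eq:shell}
\vol\{u\in S:|F(u)|\leq\delta\}\lesssim\min(1,\delta^{1+\kappa}).
\end{equation}
By compactness, it suffices to work near a zero $a\in S$ of $P$. Since $P$ is admissible, there are analytic coordinates $(u_1,u_2,u_3)$ at $a$ such that $u_1=g_w$ and $\partial_{u_2}^m\rho_w(a)\neq0$ for some $m\geq1$. If $F=(F_1,F_2)$ is close to $P$, then $(F_1,u_2,u_3)$ is a coordinate system on a fixed neighbourhood of $a$, in which $|\partial_{u_2}^mF_2|\gtrsim1$. Lemma \ref{lem:vdc}(a) gives the bound $\delta^{1+1/m}$, and the claim follows.

Let $\Lambda\geq1$ and let $s>0$ be small, with $s\geq\Lambda r_n$. In the Taylor expansion of $G_n^s$, the terms of $w$-degree $<1$ are $O(\Lambda^{-1/6})$. Those of $w$-degree $1$ do not depend on $s$ and tend to $P$. The remainder is $O(s^{1/6})$, together with its derivatives, on any given compact set and uniformly in $n$. Hence we can fix $\Lambda$ and $s_0$ such that \eqref{eq:shell} applies to $G_n^s$ for large $n$ and $\Lambda r_n\leq s\leq s_0$. It gives
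$$\vol\{u\in D_sS:|G_n(u)|\leq\delta\}\lesssim\min\big(s,\ \delta(\delta/s)^\kappa\big).$$
Summing over $s=2^{-j}s_0\geq\Lambda r_n$, we obtain $M(G_n,B_{s_0}\setminus B_{\Lambda r_n})\lesssim1$, where $B_0=\{0\}$.

\medskip

{\bf Step 4: the scale $r_n$.} We are done if $r_n=0$ for infinitely many $n$. Otherwise, the same expansion shows that a subsequence of $G_n^{r_n}$ converges, in $\mathcal C^\infty$ on compact sets, to a polynomial pair
$$\tilde P=(\tilde g,\tilde\rho)=(x^2+\tilde h(y,z),\ \tilde\rho),$$
which is the sum of $P$ and of terms of $w$-degree $<1$. For $A\in\mathcal G$, the maps $D_{r_n}AD_{r_n}^{-1}$ belong to $\mathcal G$ and tend to the identity. So \eqref{eq:minimal} gives $r(G_n^{r_n}\circ A)\geq1$ for large $n$, whence
\begin{equation}\label{eq:nothomogeneous}
r(\tilde P\circ A)\geq1\qquad\text{for all }A\in\mathcal G .
\end{equation}
We show in Step 5 that $\tilde P$ is stable at every point of $\RR^3$. By compactness of $B_\Lambda$ and \eqref{eq:scaling}, the numbers $M(G_n,B_{\Lambda r_n})=M(G_n^{r_n},B_\Lambda)$ are then bounded for large $n$ in the subsequence, which ends the proof.

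\medskip

{\bf Step 5: stability of $\tilde P$.} We need a fact on plane curves.

\medskip

{\bf Fact.} Let $k(y,z)$ be a real polynomial whose monomials have $w$-degree $\leq1$. Assume that $0$ is a critical zero of $k$, and that the part $k_w$ of $w$-degree $1$ has no critical zero in $\RR^2\setminus\{0\}$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $k$ is simple at $0$;
\item $w=\wb$ and $k=\pm q^2$, where $q$ has degree $2$ and $\{q=0\}$ is an ellipse through $0$;
\item a linear map of $\mathcal G$ transforms $k$ into $k_w$.
\end{enumerate}

\medskip

Suppose first that $w=\wc$. Then $y^3$ occurs in $k_w$. The cubic $k_w(y,1)$ has no multiple real root, hence no multiple root. So $k_w$, and therefore $k$, has no repeated factor. If $k$ is not simple, Lemma \ref{lem:arnold} shows that its quadratic part is zero and that its cubic part is a multiple of some $(y+cz)^3$. A linear map of $\mathcal G$ makes $c=0$ without changing $k_w$. By Lemma \ref{lem:arnold}(c), $k$ then has $w$-order $\geq1$, which is (iii).

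Suppose now that $w=\wb$. If $k$ is divisible by $q^2$, with $q$ real and nonconstant, the leading form of $q$ cannot vanish in $\RR^2\setminus\{0\}$. So it is a definite quadratic form, and we may write $k=\pm q^2$, with $q(0)=0$. We get (ii) if $dq(0)\neq0$, and (iii) otherwise. If $k$ has no repeated factor and is not simple, its quadratic part is zero, and its cubic part is $0$ or, in linear coordinates, $y^3$. In the latter case neither $z^4$ nor $yz^3$ occurs, so $y^2$ divides $k_w$, which is excluded. Hence $k=k_w$, and the fact is proved.

\medskip

By Lemma \ref{lem:easy}, we need only consider a critical zero of $\tilde P$. It lies in the plane $x=0$, and we move it to the origin by a translation of $\mathcal G$. This preserves \eqref{eq:nothomogeneous} and the terms of $w$-degree $1$. Write $\tilde\rho=cx^2+2xb(y,z)+a(y,z)$. For small $\lambda\geq0$ we have $\tilde g+\lambda\tilde\rho=x'^2+k^\lambda(y,z)$, where
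$$x'=\sqrt{1+\lambda c}\,\Big(x+\frac{\lambda b}{1+\lambda c}\Big),\qquad k^\lambda=\tilde h+\lambda a-\frac{\lambda^2b^2}{1+\lambda c}.$$
The part of $w$-degree $1$ of $k^\lambda$ is close to $h_w$, so the fact applies to $k^\lambda$. If one of these polynomials is simple at $0$, then $\tilde P$ is stable at $0$ by Theorem \ref{thm:subcritical}. Assume that none is.

Then $k^\lambda$ has a nonzero quadratic part for every small $\lambda>0$. If $k^0$ satisfies (ii), this follows by continuity. If $k^0$ satisfies (iii), it follows from \eqref{eq:nothomogeneous} and Lemma \ref{lem:positive}. Thus $k^\lambda$ satisfies (ii) for every small $\lambda>0$. We choose such a $\lambda$ for which \eqref{eq:sard} holds for $\tilde P$. We have $w=\wb$ and $\tilde g+\lambda\tilde\rho=x'^2\pm q^2$, and $\tilde\rho$ vanishes on the curve $x'=q=0$.

We claim that $0$ is not a degenerate zero of $\tilde P$, so that Lemma \ref{lem:easy} applies. This is clear if the sign is $+$. Suppose that it is $-$. The surfaces $x'=\pm q$ are graphs $x=\psi_\pm(y,z)$ of polynomials of degree $\leq2$. The polynomials $\tilde\rho(\psi_\pm,y,z)$ have degree $\leq4$, are nonnegative and vanish on the ellipse $\{q=0\}$. Hence they are equal to $c_\pm q^2$ for some constants $c_\pm$. If one of these constants were zero, $\tilde P$ would vanish on the corresponding graph. Taking the terms of degree $4$, we would find that $P$ vanishes on the graph of the quadratic part of $\psi_+$ or $\psi_-$, contrary to admissibility. So $c_\pm\neq0$. In local coordinates whose first two are $x'$ and $q$, the quadratic part of $\tilde\rho$ is therefore a form in $(x',q)$ which has no common nontrivial zero with $x'^2-q^2$. Lemma \ref{lem:binary} proves the claim.
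\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first show that, for any symbol in any dimension, $C_\phi$ is bounded at every point $\xi$ which is not degenerate. If $\xi$ is regular, $(f_j)_{j\in I(\xi)}$ is a submersion and Lemma \ref{lem:tilt} applies with $\lambda_j=0$.

If $\xi$ is definite, let $c_j$ and $\lambda$ be as in the definition. Put $\tilde f_j=f_j+(\lambda/c_j)\rho_j$ if $c_j\neq0$, and $\tilde f_j=f_j$ otherwise. Fix $j_0$ with $c_{j_0}\neq0$, and complete $t=(\tilde f_j)_{j\neq j_0}$ by linear forms into a system of $\mathcal C^2$ coordinates $(t,y)$. The function $k=\sum c_j\tilde f_j$ has a critical point at $0$, and its Hessian is definite on a plane of $K$. So we can choose $y$ in such a way that the Hessian of $k$ with respect to $(y_1,y_2)$ is uniformly definite near $0$. By Lemma \ref{lem:convex} and Fubini's theorem, the image of Lebesgue measure under $(t,k)$ has a bounded density. This map differs from $(\tilde f_j)_{j\in I(\xi)}$ by a linear isomorphism, and Lemma \ref{lem:tilt} applies again.

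\begin{proof}[Proof of Theorem \ref{thm:tridisc}]
We have just proved sufficiency. A degenerate point satisfies $|I(\xi)|\geq2\geq d-1$, so necessity follows from Theorem \ref{thm:highcontact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\xi$ be a degenerate point. We show that $C_\phi$ is bounded at $\xi$ if and only if (1), (2) and (3) hold. By Theorem \ref{thm:highcontact}, (1) is necessary. So we assume that $I=\{1,2\}$, and we write $G=G_\xi$. This is the pair $G_{0,0}$ of Lemma \ref{lem:slices}.

The points $\zeta$ near $\xi$ with $\phi_I(\zeta)=\phi_I(\xi)$ correspond to the zeros of $G$, and they satisfy $I(\zeta)=I$. Such a point is nonregular exactly when $df_2=c\,df_1$ there, that is, when it is a critical zero of $G$. In that case $c\neq0$, and the space $K$ at $\zeta$ is the tangent space of $\Sigma$. The Hessian of $f_2-cf_1+\lambda(\rho_1+\rho_2)$ on this space is the Hessian of $g+\lambda\rho$. Hence (2) means that $0$ is an isolated degenerate zero of $G$.

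Assume that $C_\phi$ is bounded at $\xi$. By Lemma \ref{lem:slices}, $M(G,U)<\infty$ for some $U$, and Theorem \ref{thm:obstruction} gives (3). To get (2), we apply Lemma \ref{lem:classification}. In case (S), the origin is an isolated critical zero of $G$. The same holds in case (P), because the principal part has no critical zero on $S$, so neither has $G^s$ for small $s$. In case (N), we use Theorem \ref{thm:obstruction} and \eqref{eq:isolated}.

Conversely, assume (2) and (3). By Lemma \ref{lem:classification}, \eqref{eq:isolated} and Theorems \ref{thm:subcritical} and \ref{thm:critical}, the pair $G$ is stable at $0$. Suppose that \eqref{eq:V} fails. There are then $t_n\to0$, $b_n\in\RR$ and $\delta_n>0$ such that
$$\vol\{|y|<1/n:\ |G_{t_n,b_n}(y)|\leq\delta_n\}>n\delta_n .$$
This forces $\delta_n\to0$, and then $b_n\to0$ because these sets are nonempty. So $G_{t_n,b_n}\to G$, which contradicts stability. Thus $C_\phi$ is bounded at $\xi$.

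Finally, if one principal part is admissible or if one $g+\lambda\rho$ is simple, then $G$ is stable by Theorem \ref{thm:critical} or Theorem \ref{thm:subcritical}. As we have just seen, $C_\phi$ is then bounded at $\xi$, and so (2) and (3) hold.
\end{proof}

The first assertion of Theorem \ref{thm:order} follows. Two analytic symbols which agree to order $6$ have the same sets $I(\xi)$, the same values $\phi_{I(\xi)}(\xi)$ and the same degenerate points. Moreover, when their hypersurfaces $\Sigma$ are written as graphs over $K$, their pairs $G_\xi$ have the same Taylor polynomial of degree $6$, and hence the same principal parts.

\begin{remark}\label{rem:smooth}
The proofs also give two results for symbols of $\DD^4$ which are not analytic.

For any $\mathcal C^2$ symbol, $C_\phi$ is bounded on $H^p(\DD^4)$ if and only if every degenerate point satisfies $|I(\xi)|=2$ and \eqref{eq:V}.

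Theorem \ref{thm:main} remains true for a smooth symbol provided that, at each degenerate point with $|I(\xi)|=2$, some $g+\lambda\rho$ has finite Milnor number. Indeed, this property then holds for all but finitely many $\lambda$. So the proof of Lemma \ref{lem:classification} applies and leads to (S) or (P), and analyticity of $G$ was not used in these two cases.
\end{remark}

\section{Examples}\label{sec:examples}

In this section we write $z_k=e^{i\theta_k}$ and $x_k=\sin\theta_k$ on $\TT^d$, and we put $\Pi=z_1\cdots z_d$. Let $u,v$ be real trigonometric polynomials with $|u|\leq1/2$ and $0\leq v\leq1/2$. For large $N$, the components of
$$\phi=\big(\Pi^N(1-v),\ \Pi^N(1-v)(1+iu-u^2),\ 0,\dots,0\big)$$
are polynomials in $z$ vanishing at $0$. Since $|1+iu-u^2|^2=1-u^2+u^4\leq1$, the map $\phi$ is a symbol. We have $I(\xi)=\{1,2\}$ where $u=v=0$, and all other points are regular. Near a point where $u=v=0$,
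$$f_2=f_1+\arctan\frac u{1-u^2},\qquad\rho_1+\rho_2=-2\log(1-v)-\tfrac12\log(1-u^2+u^4)\simeq v+u^2 .$$
The level sets of $f_1$ are the hyperplanes where $\theta_1+\dots+\theta_d$ is constant, and we parametrize them by $(\theta_1,\dots,\theta_{d-1})$. By Lemma \ref{lem:slices}, $C_\phi$ is bounded at such a point if and only if, near that point,
\begin{equation}\label{eq:test}
\vol\{|u-b|+u^2+v\leq\delta\}\lesssim\delta
\end{equation}
on these level sets, uniformly with respect to the level, to $b$ and to $\delta$. Below, $\veps>0$ is a small constant, and two symbols which are compared are built with the same $N$ and $\veps$.

We first illustrate conditions (3) and (2) of Theorem \ref{thm:main}.

\begin{example}
Let $d=4$, $v=0$ and $u=\veps(x_1^a+2x_2^b+4x_3^c)$, with integers $2\leq a\leq b\leq c$. Then $C_\phi$ is bounded if and only if $\frac1a+\frac1b+\frac1c>1$ or $(a,b,c)=(2,4,4)$.
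\end{example}

\begin{proof}
The nonregular points are the critical zeros of $u$. At such a point $x_1,x_2,x_3\in\{0,\pm1\}$, and $u=0$ forces $x_1=x_2=x_3=0$. There $g$ is the product of $u$ by a positive function. Absorbing roots of this function in the coordinates, we get $g=x^a+y^b+z^c$ and $\rho=O(g^2)$. If $\frac1a+\frac1b+\frac1c>1$, then $g$ is simple. Otherwise the point is degenerate, and either $a\geq3$, or $a=2$ and $b\geq4$, or $(a,b)=(2,3)$ and $c\geq6$. So there is a principal part $(g_w,0)$, of weight $\wa$, $\wb$ or $\wc$ respectively. It is admissible exactly when $g_w$ vanishes only at the origin, that is, for $(2,4,4)$.
\end{proof}

\begin{example}
Let $d=4$, $u=\veps x_1x_2$ and $v=\veps x_3^2(x_1^2+ax_2^2)$, with $a\in\{0,1\}$. Then $C_\phi$ is bounded if and only if $a=1$.
\end{example}

\begin{proof}
The nonregular points are given by $x_1=x_2=0$. There the Hessian of $g$ has rank $2$, so there is no principal part. By Lemma \ref{lem:binary}, all these points are degenerate if $a=0$, and only those with $x_3=0$ are degenerate if $a=1$. Hence (2) holds exactly when $a=1$.
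\end{proof}

The last three examples prove parts (a), (b) and (c) of Theorem \ref{thm:order}. We put $\omega=\sum_{k=1}^d(1-\cos\theta_k)$ and $\tau=\sin(\theta_1+\dots+\theta_d)$. The function $\omega$ vanishes only at $\mathbf 1=(1,\dots,1)$. Near this point, $(\tau,x_1,\dots,x_{d-1})$ are coordinates and $\omega\simeq\tau^2+x_1^2+\dots+x_{d-1}^2$.

\begin{example}
Let $d=4$, $u=\veps x_2^3$ and $v=\veps(x_1^2+ax_3^6+\omega^4)$, with $a\in\{0,1\}$. The two symbols have $\mathbf 1$ as their only contact point and agree to order $5$. The operator $C_\phi$ is bounded if and only if $a=1$.
\end{example}

\begin{proof}
The function $v$ vanishes only at $\mathbf 1$, and the two symbols differ by a multiple of $x_3^6$. If $a=1$, then on the set in \eqref{eq:test} we have $|x_1|\lesssim\delta^{1/2}$ and $|x_3|\lesssim\delta^{1/6}$, and $x_2$ lies in a set of length $\lesssim\delta^{1/3}$. So \eqref{eq:test} holds. If $a=0$, take $\tau=b=0$. The set then contains a box with sides comparable to $\delta^{1/2},\delta^{1/3},\delta^{1/8}$, whose volume is comparable to $\delta^{23/24}$. So \eqref{eq:test} fails.
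\end{proof}

\begin{example}
Let $d\geq5$, $n=d-2$, $m\geq1$ and $X=x_1^2+\dots+x_n^2$. For $a\in\{0,1\}$, let
$$u=\veps\big(x_{d-1}^2+(X-a\tau^{2m})^n\big),\qquad v=\veps\,\omega^{2nm}.$$
The two symbols have $\mathbf 1$ as their only contact point and agree to order $2m-1$. The operator $C_\phi$ is bounded if and only if $a=0$.
\end{example}

\begin{proof}
Again $v$ vanishes only at $\mathbf 1$, and the two symbols differ by a multiple of $\tau^{2m}$. By homogeneity, the volume of $\{x\in\RR^{d-1}:x_{d-1}^2+X^n\leq s\}$ is a constant multiple of $s$ for $s\geq0$. This gives \eqref{eq:test} for $a=0$.

For $a=1$, fix a small $\tau>0$ and put $\eta=\tau^m$. On the set
$$\{|x_{d-1}|\leq\eta^{2n},\ |X-\eta^2|\leq\eta^4\}$$
we have $\omega\lesssim\tau^2$, and hence $|u|+v\lesssim\eta^{4n}$. The volume of this set is comparable to $\eta^{3n+2}$. Since $n\geq3$, the ratio $\eta^{3n+2}/\eta^{4n}$ is unbounded as $\tau\to0$, and \eqref{eq:test} fails.
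\end{proof}

\begin{example}
Let $d=4$ and $u=x_1x_2/2$. There are two functions $O_0,O_1$, holomorphic in $\DD$ and smooth on $\overline\DD$, such that the maps
$$\phi^{(a)}=\big(\Pi^3O_a(z_3),\ \Pi^3O_a(z_3)(1+iu-u^2),\ 0,\ 0\big),\qquad a\in\{0,1\},$$
are symbols which agree to every order, and such that $C_{\phi^{(a)}}$ is bounded if and only if $a=1$.
\end{example}

\begin{proof}
The function $F(z)=\exp(-(1-z)^{-1/2})$ is smooth on $\overline\DD$ and flat at $1$. On $\TT\setminus\{1\}$ we have $F=|F|e^{i\gamma}$, where $\gamma=-\operatorname{Im}(1-z)^{-1/2}$ tends to infinity in modulus at $1$. Let $\kappa\geq0$ be a smooth $2\pi$-periodic function which vanishes near $0$ and satisfies $\kappa+\cos\geq1/2$. The derivatives of $\gamma$ and of $\log|F|$ grow only polynomially at $1$, so $|F|\kappa(\gamma)$ is smooth on $\TT$. It vanishes on a sequence of disjoint closed arcs $J_k\subset\TT\setminus\{1\}$, of lengths $l_k>0$, which tend to $1$.

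Put $\delta_k=\exp(-k/l_k)$. Choose a smooth function $\chi\geq0$ on $\TT$, vanishing exactly at $1$, such that $\chi\leq\delta_k$ on $J_k$. Let
$$v_0=|F|\kappa(\gamma)+\chi,\qquad v_1=v_0+\operatorname{Re}F\geq|F|/2 .$$
Both functions are smooth and nonnegative, and they vanish exactly at $1$. Let $O_0$ be an outer function of modulus $e^{-v_0}$, and let $O_1=O_0e^{-F}$, which has modulus $e^{-v_1}$ on $\TT$. These functions are smooth on $\overline\DD$, and their difference is flat at $1$. Both symbols have the contact sets $\{z_3=1\}$ and $\{z_3=1,\ u=0\}$, so they agree to every order.

The level sets of $f_1$ are still parametrized by $(\theta_1,\theta_2,\theta_3)$, and Lemma \ref{lem:slices} again reduces to \eqref{eq:test}, now with $v=v_a(z_3)$. For small $\delta$, the set $\{(\theta_1,\theta_2):|u-b|\leq\delta\}$ has area $\lesssim\delta\log(1/\delta)$, and this order is attained in any neighbourhood of the origin when $b=0$. Since $v_1\geq\frac12\exp(-|1-z|^{-1/2})$, the set $\{v_1\leq\delta\}$ has length $\lesssim(\log(1/\delta))^{-2}$. So \eqref{eq:test} holds for $a=1$. For $a=0$, we have $v_0\leq\delta_k$ on $J_k$. With $b=0$, $\delta=3\delta_k$ and $k$ large, the volume in \eqref{eq:test} near $\mathbf 1$ is therefore $\gtrsim\delta_k\log(1/\delta_k)\,l_k=k\delta_k$, and \eqref{eq:test} fails.
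\end{proof}

\end{document}
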